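\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title[Iterated barycenters and harmonic map heat flows]{Convergence of iterated barycenters: harmonic map heat flows and martingales in $CAT(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\left<{#1},{#2}\right>}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\dm}{{\rm d}\meas}
\newcommand{\bary}{{\rm bar}}
\newcommand{\EK}{E^{\rm KS}}
\newcommand{\F}{\mathcal F}

\begin{document}

\begin{abstract}
We prove that Sturm's construction of the harmonic map heat flow by iterated barycenters converges for every symmetric Markov semigroup and every $CAT(0)$ target. The limit is the gradient flow of a canonical energy, which on compact $RCD(K,N)$ spaces is the Korevaar--Schoen energy. As a consequence, every integrable $CAT(0)$-valued random variable on a Wiener--Poisson space is the terminal value of a unique martingale, and the construction converges for non-symmetric and degenerate diffusions as well.
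\end{abstract}

\maketitle

\section{Introduction}

Since the early 1990s, harmonic maps into singular spaces have been studied along two lines. The variational line starts from a Dirichlet energy, and the probabilistic line starts from the mean value property. This paper deals with the convergence of the probabilistic construction, and with whether the two lines lead to the same heat flow.

Let us fix some notations. Let $(Y,d_Y)$ be a complete $CAT(0)$ space. All maps into $Y$ are assumed to be measurable with separable range, and all measures on $Y$ to be carried by separable sets. A probability measure $\mu$ on $Y$ with finite first moment has a barycenter $\bary(\mu)$. Given a semigroup of Markov kernels $p_h(x,{\rm d}y)$ on a space $X$, and a map $u:X\to Y$, put
$$P_hu(x):=\bary\big(u_\#p_h(x,\cdot)\big).$$
The operators $P_h$ do not form a semigroup in general. Sturm \cite{Stu05} proposed to define the harmonic map heat flow as
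\begin{equation}\label{eq:sturm}
\lim_{h\to0^+}P_h^{\lfloor t/h\rfloor}u,
\end{equation}
and showed that smoothing, Lipschitz and boundary estimates pass from the linear semigroup to such a limit. His general existence result rests on compactness: $Y$ is proper, the kernels satisfy a Wasserstein contraction estimate, and one passes to a subsequence of step sizes.

The same scheme, applied to conditional laws, defines continuous-time martingales in $Y$ \cite{Stu02,CS08}. Martingales with prescribed terminal values are known to exist in manifolds with convex geometry \cite{Ken90,Pic91,Pic94}, in trees \cite{Pic05}, and in $CAT(0)$ spaces that also have a lower curvature bound \cite{CS08}.

On the variational side, when the kernels are symmetric with respect to a measure $\meas$, one considers
$$E_h(u):=\frac1{2h}\int_X\int_Xd_Y^2\big(u(x),u(y)\big)\,p_h(x,{\rm d}y)\,\dm(x).$$
Jost \cite{Jost94,Jost97} defined the energy as a $\Gamma$-limit of such functionals along a subsequence. Under geometric assumptions on $X$, related approximations converge without passing to a subsequence \cite{KS93,KS03,GT21}, and give the Korevaar--Schoen energy. Its gradient flow was constructed by Mayer \cite{May98} and Jost \cite{Jost98}. The Lipschitz regularity of this flow has been established recently \cite{LSSW26,ZZ26,LW26,HZZ26}, and its boundary regularity is due to Liu, Zhang and Zhu \cite{LZZ26}.

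These works leave three questions which, to our knowledge, have remained open for general $CAT(0)$ targets. Does the limit \eqref{eq:sturm} exist? Is it the variational flow? Is every integrable random variable the terminal value of a martingale? To state the answers we use the following notions.

\begin{defn}\label{def:main}
(1) A \emph{symmetric Markov semigroup} on a $\sigma$-finite measure space $(X,\meas)$ is a semigroup $(p_t)_{t>0}$ of probability kernels, strongly continuous on $L^2(X)$, such that the measures $p_t(x,{\rm d}y)\dm(x)$ are symmetric. Fixing $Q_0\in Y$, we write $L^2(X,Y)$ for the space of maps $u$ with $d_Y(u,Q_0)\in L^2(X)$. Its metric is $D(u,v):=\|d_Y(u,v)\|_{L^2(X)}$.

(2) A completed filtration $(\F_t)_{t\gs0}$ is \emph{reversible} if it is generated by a Markov process with initial law $\meas$, whose kernels form a symmetric Markov semigroup on a probability space $(X,\meas)$. It is a \emph{Wiener--Poisson filtration} if it is generated by at most countably many independent Brownian motions and an independent Poisson random measure. The latter has intensity ${\rm d}t\otimes\nu$, with $\nu$ a $\sigma$-finite measure on a standard Borel space.

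(3) For $\xi\in L^1(\F_\infty,Y)$, let $\mathbb B_t\xi$ be the barycenter of the conditional law of $\xi$ given $\F_t$. The \emph{iterated conditional barycenter} with step $h$ is
$$M_t^h\xi:=\lim_{n\to\infty}\mathbb B_{kh}\mathbb B_{(k+1)h}\cdots\mathbb B_{nh}\,\xi,\qquad k=\lfloor t/h\rfloor.$$
This limit always exists in $L^1$ (see Section \ref{sec:mart}). If $M_t\xi:=\lim_{h\to0^+}M_t^h\xi$ exists for all $t$ and $\xi$, we call an adapted integrable process $(\xi_t)$ a \emph{martingale} when $\xi_s=M_s\xi_t$ for all $s\ls t$.
\end{defn}

\begin{theorem}\label{thm:main}
Let $(Y,d_Y)$ be any complete $CAT(0)$ space, and let $(p_t)$ be any symmetric Markov semigroup on $(X,\meas)$. Then the following statements hold.
\begin{itemize}
\item[(1)] As $h\to0^+$, the functionals $E_h$ $\Gamma$-converge on $L^2(X,Y)$ to a convex, lower semicontinuous functional $E$ with dense domain.
\item[(2)] Let $S_t$ be the gradient flow of $E/2$. For every $u\in L^2(X,Y)$ and $T>0$,
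$$\lim_{h\to0^+}\ \sup_{0\ls t\ls T}D\big(P_h^{\lfloor t/h\rfloor}u,\,S_tu\big)=0.$$
\item[(3)] If $p_t$ is the heat semigroup of a compact $RCD(K,N)$ space with $N<\infty$, then $E$ is the Korevaar--Schoen energy. Hence the flow of Sturm is the flow of Mayer and Jost.
\item[(4)] If $(\F_t)$ is a reversible or a Wiener--Poisson filtration, then $M_t^h\xi$ converges in $L^1$ as $h\to0^+$, for every $t\gs0$ and $\xi\in L^1(\F_\infty,Y)$. The process $(M_t\xi)$ is the unique martingale that tends to $\xi$ in $L^1$ as $t\to\infty$, and
\begin{equation}\label{eq:Mcontr}
d_Y(M_t\xi,M_t\xi')\ls\mathbb E\big[d_Y(\xi,\xi')\,\big|\,\F_t\big].
\end{equation}
\end{itemize}
\end{theorem}

Item (4) allows us to drop symmetry. We say that a Markov semigroup on a separable metric space is \emph{driven by noise} if, for each starting point $x$, it has a realization $X^x$ that is continuous in probability, and is adapted and Markov with respect to a Wiener--Poisson filtration. Examples are L\'evy processes and the solutions of stochastic differential equations with Lipschitz coefficients.

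In particular, let $\sigma$ and $V$ be Lipschitz on $\mathbb R^n$, and let $X^x$ solve ${\rm d}X=\sigma(X){\rm d}W+V(X){\rm d}t$ with $X_0=x$. Its generator is
$$\mathcal L=\tfrac12{\rm tr}(\sigma\sigma^T\nabla^2)+\ip V\nabla.$$
Let $\Omega$ be a bounded open set such that $\tau_x:=\inf\{t\gs0:X^x_t\notin\Omega\}$ is almost surely finite for all $x\in\overline\Omega$. A bounded Borel map $u:\overline\Omega\to Y$ is called \emph{$\mathcal L$-harmonic} if $u(X^x_{t\wedge\tau_x})$ is a martingale for every $x$. A point $x_0\in\partial\Omega$ is \emph{regular} if $\mathbb E\varphi(X^x_{\tau_x})\to\varphi(x_0)$ as $x\to x_0$, for every $\varphi\in C(\partial\Omega)$.

\begin{corollary}\label{cor:main}
Let $(Y,d_Y)$ be any complete $CAT(0)$ space.
\begin{itemize}
\item[(1)] For a Markov semigroup driven by noise, the limit \eqref{eq:sturm} exists at every point, for every $t\gs0$ and every bounded continuous map $u$.
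\item[(2)] Each $\psi\in C(\partial\Omega,Y)$ has a unique $\mathcal L$-harmonic extension to $\overline\Omega$. It is continuous at every regular boundary point. If all boundary points are regular, it is continuous on $\overline\Omega$.
\end{itemize}
\end{corollary}

When $\mathcal L$ is smooth and uniformly elliptic, the regular points are those satisfying Wiener's criterion \cite{Her62}. On domains of $\mathbb C^n$, this case includes the non-variational operators that Jost and Yau \cite{JY93} used to define Hermitian harmonic maps.

The proof resembles the method of \cite{LZZ26}, whose comparison with the boundary value we use in Corollary \ref{cor:main}(2). In that paper, the map is studied only through the scalar subsolutions $d_Y(u,Q)$. These are inserted into a Duhamel formula, and $Q$ is chosen to be the boundary value at the point of interest. We apply a discrete Duhamel formula to $d_Y^2(P_h^ku,Q)$, keep the source term, and let $Q$ vary with the point at which the formula is evaluated. The resulting inequality compares one step of length $nh$ with $n$ steps of length $h$. It makes the energies $E_h$ almost monotone in $h$, and this takes the place of compactness.

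Several ingredients come from elsewhere. The subsolution property of $d_Y^2(u,Q)$ goes back to Gromov and Schoen \cite{GS92}. The operator $P_h$ for a fixed symmetric kernel was studied in \cite{Stu01}. Summing the variance inequality along a discrete martingale appears in \cite{Stu02}, and in the proof by Mendel and Naor \cite{MN13} that $CAT(0)$ spaces have metric Markov cotype $2$. The passage from resolvents to flows is in the tradition of \cite{BP72,Bac15}.

\begin{remark}\label{rem:main}
(1) Iterated barycenters depend on the order of averaging. Let $Y$ be the tripod with center $o$, legs of length one and endpoints $a,b,c$. The uniform measure on $\{a,b,c\}$ has barycenter $o$. If we first average $b$ with $c$, and then average the result with $a$ using weights $2/3$ and $1/3$, we arrive at distance $1/3$ from $o$. So the existence of $M_t\xi$ is not a formal consequence of the tower property.

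(2) We use time steps of equal length, as in \eqref{eq:sturm}. We do not know whether item (4) holds for an arbitrary filtration. Nor do we know whether \eqref{eq:sturm} converges for a semigroup that is neither symmetric nor driven by noise.
\end{remark}

The paper is arranged as follows. Section \ref{sec:pre} recalls basic facts on $CAT(0)$ spaces. In Section \ref{sec:duh} we prove the Duhamel-type inequality and construct $E$. Section \ref{sec:conv} contains the convergence of the scheme. In Section \ref{sec:rcd} we identify $E$ on $RCD$ spaces, and in Section \ref{sec:mart} we treat reversible filtrations. The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main} are completed in Section \ref{sec:proof}.

\section{Preliminaries and notations}\label{sec:pre}

\subsection{Barycenters and gradient flows in $CAT(0)$ spaces}

The following facts can be found in \cite{Stu03,Bac14}.

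\noindent$\bullet$ (Quadrilateral inequality) For any $a,b,a',b'\in Y$,
\begin{equation}\label{eq:quad}
d_Y^2(a,b')+d_Y^2(b,a')\ls d_Y^2(a,a')+d_Y^2(b,b')+d_Y^2(a,b)+d_Y^2(a',b').
\end{equation}
$\bullet$ (Convexity) If $\gamma,\gamma':[0,1]\to Y$ are geodesics, then $t\mapsto d_Y^2(\gamma_t,\gamma'_t)$ is convex.

\noindent$\bullet$ (Contraction) For any coupling $\pi$ of $\mu$ and $\mu'$,
\begin{equation}\label{eq:contr}
d_Y\big(\bary(\mu),\bary(\mu')\big)\ls\int d_Y\,{\rm d}\pi.
\end{equation}
$\bullet$ (Variance inequality) If $\mu$ has finite second moment, then for all $Q\in Y$,
\begin{equation}\label{eq:var}
\int d_Y^2(y,Q)\,{\rm d}\mu(y)\gs d_Y^2\big(\bary(\mu),Q\big)+\int d_Y^2\big(y,\bary(\mu)\big)\,{\rm d}\mu(y).
\end{equation}

The space $L:=L^2(X,Y)$ is itself a complete $CAT(0)$ space, whose geodesics are taken pointwise. Let $G:L\to[0,+\infty]$ be convex, lower semicontinuous and not identically $+\infty$. For $f\in L$ and $\lambda>0$, the functional $\Phi:=G+\lambda^{-1}D^2(\cdot,f)$ has a unique minimizer $J$, and
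\begin{equation}\label{eq:strong}
\Phi(v)\gs\Phi(J)+\lambda^{-1}D^2(v,J),\qquad\forall\,v\in L.
\end{equation}
If $G$ has dense domain, the gradient flow $S_t$ of $G/2$ is a continuous semigroup of contractions of $L$ \cite{May98,Jost98,Bac14}. The function $t\mapsto G(S_tu)$ is non-increasing, and
\begin{equation}\label{eq:evi}
D^2(S_\tau u,v)-D^2(u,v)\ls\tau\big(G(v)-G(S_\tau u)\big),\qquad\forall\,u,v\in L,\ \ \tau>0.
\end{equation}

\subsection{The kernel distance}

Let $(p_t)$ be a symmetric Markov semigroup. For $u,v\in L$ we set $B_0(u,v):=D^2(u,v)$ and
$$B_t(u,v):=\int_X\int_Xd_Y^2\big(u(y),v(x)\big)\,p_t(x,{\rm d}y)\,\dm(x),\qquad t>0.$$
Thus $B_h(u,u)=2hE_h(u)$. Both marginals of $p_t(x,{\rm d}y)\dm(x)$ equal $\meas$. In particular, a null set for $\meas$ is a null set for $p_t(x,\cdot)$ at almost every $x$.

\begin{lemma}\label{lem:B}
Let $u,u',v,v'\in L$.
\begin{itemize}
\item[(1)] $B_t$ is symmetric, and $|B_t^{1/2}(u,v)-B_t^{1/2}(u',v')|\ls D(u,u')+D(v,v')$. The functional $E_h$ is convex and continuous.
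\item[(2)] $t\mapsto B_t(u,v)$ is continuous on $[0,+\infty)$. In particular, $B_t(u,u)\to0$ as $t\to0^+$.
\item[(3)] $d_Y(P_hu,P_hv)\ls p_h\big(d_Y(u,v)\big)$. Hence $P_h$ is a contraction of $L$ that fixes the constant map $Q_0$.
\item[(4)] We have
$$B_h(u,v)+B_h(u',v)\ls D^2(u,v)+D^2(u',v)+B_h(u,u')+B_h(v,v).$$
\end{itemize}
\end{lemma}

\begin{proof}
Item (1) follows from the symmetry of the kernel, Minkowski's inequality and the convexity of $d_Y^2$.

By (1), it suffices to prove (2) for maps that take finitely many values and equal $Q_0$ outside a set of finite measure. For such maps, $B_t(u,v)$ is a constant plus a finite linear combination of terms $\int\chi_A\,p_t\chi_{A'}\dm$ with $\meas(A),\meas(A')<\infty$. These terms are continuous in $t$.

Item (3) follows from \eqref{eq:contr}. For (4), apply \eqref{eq:quad} with $a=u(y)$, $b=u'(x)$, $a'=v(y)$, $b'=v(x)$, and integrate.
\end{proof}

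\section{A Duhamel-type inequality and the limit energy}\label{sec:duh}

Throughout this section and the next, $(p_t)$ is a symmetric Markov semigroup. Given $h>0$ and $u_0\in L$, we write
$$u_k:=P_h^ku_0,\qquad\beta_k:=B_h(u_k,u_{k+1}),$$
and we denote by $\bar u_k$ the midpoint of $u_k$ and $u_{k+1}$.

\subsection{The inequality}

\begin{lemma}\label{lem:duh}
For all $v\in L$ and $n\gs1$,
\begin{equation}\label{eq:duh}
D^2(u_n,v)+\sum_{k=0}^{n-1}\beta_k\ls B_{nh}(u_0,v).
\end{equation}
\end{lemma}

\begin{proof}
For $Q\in Y$, put
$$f_k^Q:=d_Y^2(u_k,Q),\qquad a_k(x):=\int_Xd_Y^2\big(u_k(y),u_{k+1}(x)\big)\,p_h(x,{\rm d}y).$$
By \eqref{eq:var}, $f_k^Q$ is a discrete subsolution with source term $a_k$:
$$f_{k+1}^Q+a_k\ls p_hf_k^Q.$$
This holds outside a null set that does not depend on $Q$. By iteration, for almost every $x$ and all $Q\in Y$,
$$f_n^Q(x)+\sum_{k=0}^{n-1}p_{(n-1-k)h}\,a_k(x)\ls p_{nh}f_0^Q(x),$$
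where $p_0$ is the identity. Now take $Q=v(x)$ and integrate in $x$. Since $\int p_sa_k\,\dm=\int a_k\,\dm=\beta_k$, we obtain \eqref{eq:duh}.
\end{proof}

\begin{lemma}\label{lem:steps}
For all $k\gs0$, we have
\begin{itemize}
\item[(1)] $D^2(u_k,u_{k+2})\ls\beta_k-\beta_{k+1}$; in particular, $\beta_k$ is non-increasing;
\item[(2)] $\beta_k\ls B_h(u_0,u_0)$ and $D^2(u_k,u_{k+1})\ls B_h(u_0,u_0)$;
\item[(3)] $B_h(\bar u_k,\bar u_k)\ls\beta_k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), use \eqref{eq:duh} with $n=1$, initial map $u_{k+1}$ and $v=u_k$. By symmetry, the right-hand side is $\beta_k$.

Next, \eqref{eq:duh} with $n=1$ and $v=u_0$ gives (2) for $k=0$. The general case follows from (1) and Lemma \ref{lem:B}(3).

For (3), compare the geodesic from $u_k(x)$ to $u_{k+1}(x)$ with the geodesic from $u_{k+1}(y)$ to $u_k(y)$. Convexity gives
$$d_Y^2\big(\bar u_k(x),\bar u_k(y)\big)\ls\tfrac12d_Y^2\big(u_k(x),u_{k+1}(y)\big)+\tfrac12d_Y^2\big(u_{k+1}(x),u_k(y)\big).$$
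Each of the two squared distances on the right integrates to $\beta_k$.
\end{proof}

The next lemma says that the energy at a coarse scale controls the energy of a nearby map at all much finer scales.

\begin{lemma}\label{lem:two}
For any $u\in L$ and $s>0$, there are maps $w_h\in L$, $0<h<s$, such that
$$\limsup_{h\to0^+}\Big(E_h(w_h)+\frac1{2s}D^2(w_h,u)\Big)\ls E_s(u).$$
\end{lemma}

\begin{proof}
Take $u_0=u$, $n=\lfloor s/h\rfloor$ and $w_h:=\bar u_{n-1}$. By \eqref{eq:duh} and Lemma \ref{lem:steps},
$$B_{nh}(u,u)\gs D^2(u_n,u)+n\beta_{n-1}\gs D^2(u_n,u)+2nh\,E_h(w_h).$$
As $h\to0^+$ we have $nh\to s$, so $B_{nh}(u,u)\to2sE_s(u)$ by Lemma \ref{lem:B}(2). Moreover, $D^2(w_h,u_n)\ls B_h(u,u)\to0$. The assertion follows.
\end{proof}

\subsection{The limit energy}

\begin{theorem}\label{thm:gamma}
There is a convex, lower semicontinuous functional $E:L\to[0,+\infty]$ with the following properties.
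\begin{itemize}
\item[(1)] If $h_j\to0^+$ and $f_j\to f$ in $L$, then $E(f)\ls\liminf_jE_{h_j}(f_j)$.
\item[(2)] Every $f\in L$ has a \emph{recovery family}: $f^h\to f$ in $L$ and $E_h(f^h)\to E(f)$ as $h\to0^+$.
\item[(3)] For every $u\in L$ and $s>0$, there is $\tilde u\in L$ such that
\begin{equation}\label{eq:tilde}
2sE(\tilde u)+D^2(\tilde u,u)\ls B_s(u,u).
\end{equation}
In particular, the domain of $E$ is dense.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $f\in L$ and $\lambda>0$. Let $J_h=J_h^\lambda f$ be the minimizer of $\Phi_h:=E_h+\lambda^{-1}D^2(\cdot,f)$, and let $m_h=m_h^\lambda(f)$ be the minimum. We first claim that $m_h$ and $J_h$ converge as $h\to0^+$.

Comparison with the constant map gives $m_h\ls A:=\lambda^{-1}D^2(Q_0,f)$. For $s\in(0,1)$, apply Lemma \ref{lem:two} to $u=J_s$. Since $E_s(J_s)\ls A$, the resulting maps $w_h$ satisfy
\begin{equation}\label{eq:close}
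\limsup_{h\to0^+}D^2(w_h,J_s)\ls2sA,\qquad\limsup_{h\to0^+}E_h(w_h)\ls E_s(J_s).
\end{equation}
As $D^2(J_s,f)\ls\lambda A$, it follows that $\limsup_h\Phi_h(w_h)\ls m_s+C\sqrt s$, with $C$ depending only on $A$ and $\lambda$. By \eqref{eq:strong},
\begin{equation}\label{eq:almost}
\limsup_{h\to0^+}\Big(m_h+\lambda^{-1}D^2(w_h,J_h)\Big)\ls m_s+C\sqrt s.
\end{equation}
Hence $\limsup_hm_h\ls\liminf_sm_s$, and the limit $m^\lambda(f):=\lim_hm_h$ exists. Returning to \eqref{eq:close} and \eqref{eq:almost}, we get
$$\limsup_{h\to0^+}D(J_h,J_s)\ls\sqrt{2sA}+\Big(\lambda\big(m_s-m^\lambda(f)+C\sqrt s\big)\Big)^{1/2}.$$
The right-hand side tends to $0$ as $s\to0^+$. So the family $J_h$ is Cauchy, and the claim is proved.

Now define $E(f):=\sup_{\lambda>0}m^\lambda(f)$. For (1), note that
$$E_{h_j}(f_j)\gs m^\lambda_{h_j}(f)-\lambda^{-1}D^2(f_j,f),$$
let $j\to\infty$, and take the supremum over $\lambda$.

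For (2), we may assume $E(f)<\infty$. Choose $\lambda(h)\to0$ so slowly that $\limsup_hm_h^{\lambda(h)}(f)\ls E(f)$, and put $f^h:=J_h^{\lambda(h)}f$. Then $f^h\to f$ and $\limsup_hE_h(f^h)\ls E(f)$. Together with (1), this gives (2).

Thus $E$ is the $\Gamma$-limit of $E_h$, and is therefore lower semicontinuous. Its convexity follows by applying (1) along the geodesics that join two recovery families.

For (3), let $\tilde u:=\lim_hJ_h^{2s}u$. By (1) and Lemma \ref{lem:two},
$$E(\tilde u)+\frac1{2s}D^2(\tilde u,u)\ls m^{2s}(u)\ls E_s(u).$$
This is \eqref{eq:tilde}. The density of the domain follows from Lemma \ref{lem:B}(2).
\end{proof}

\section{Convergence of the iterated barycenters}\label{sec:conv}

We keep the notations of Section \ref{sec:duh}, and let $S_t$ be the gradient flow of $E/2$. Two consecutive steps of the scheme satisfy a discrete form of \eqref{eq:evi}.

\begin{lemma}\label{lem:devi}
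For all $v\in L$ and $k\gs0$,
$$D^2(u_{k+2},v)-D^2(u_k,v)\ls2hE_h(v)-\beta_{k+1}.$$
\end{lemma}

\begin{proof}
Use \eqref{eq:duh} with $n=1$ for the initial maps $u_k$ and $u_{k+1}$, and then Lemma \ref{lem:B}(4). This gives
\begin{equation*}
\begin{split}
D^2(u_{k+1},v)+\beta_k+D^2(u_{k+2},v)+\beta_{k+1}&\ls B_h(u_k,v)+B_h(u_{k+1},v)\\
&\ls D^2(u_k,v)+D^2(u_{k+1},v)+\beta_k+B_h(v,v).
\end{split}
\end{equation*}
Cancelling the common terms finishes the proof.
\end{proof}

\begin{theorem}\label{thm:conv}
For every $u\in L$, we have $P_h^{\lfloor t/h\rfloor}u\to S_tu$ in $L$ as $h\to0^+$, uniformly for $t$ in bounded intervals.
\end{theorem}

\begin{proof}
Both $P_h$ and $S_t$ are contractions, and the domain of $E$ is dense. So we may assume $E(u)<\infty$, and we may start the scheme from a recovery family $u_0=u^h$ of $u$. Put $A:=E(u)+1$. For small $h$, Lemma \ref{lem:steps} gives
\begin{equation}\label{eq:bounds}
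\beta_k\ls2hA,\qquad D^2(u_k,u_{k+1})\ls2hA,\qquad\forall\,k\gs0.
\end{equation}
All the maps $u_k$ lie in a fixed bounded subset of $L$, because $D(u_k,Q_0)\ls D(u^h,Q_0)$.

Fix $T,\tau>0$. Let $N:=2\lfloor\tau/(2h)\rfloor$, so that $N$ is even and $Nh\to\tau$. For $i\gs0$ set
$$V_i:=u_{iN},\qquad\gamma_i:=\frac{\beta_{iN}}{2h}\in[0,A],\qquad U_i:=S_{i\tau}u.$$
Below, $i\ls T/\tau$, and $o(1)$ refers to $h\to0^+$ with $\tau$ fixed.

Sum Lemma \ref{lem:devi} over $k=iN,iN+2,\dots,(i+1)N-2$. Since $\beta_k$ is non-increasing, we get
$$D^2(V_{i+1},v)-D^2(V_i,v)\ls Nh\big(E_h(v)-\gamma_{i+1}\big).$$
Taking for $v$ a recovery family of $U_i$, we obtain
\begin{equation}\label{eq:half1}
D^2(V_{i+1},U_i)-D^2(V_i,U_i)\ls\tau\big(E(U_i)-\gamma_{i+1}\big)+o(1).
\end{equation}

Next, apply \eqref{eq:tilde} with $s=h$ to the map $\bar u_{(i+1)N}$. By Lemma \ref{lem:steps}(3) and \eqref{eq:bounds}, the resulting map $\tilde u$ satisfies
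$$E(\tilde u)\ls\gamma_{i+1},\qquad D(\tilde u,V_{i+1})\ls2\sqrt{2hA}.$$
Using \eqref{eq:evi} with initial map $U_i$ and $v=\tilde u$, we find
\begin{equation}\label{eq:half2}
D^2(V_{i+1},U_{i+1})-D^2(V_{i+1},U_i)\ls\tau\big(\gamma_{i+1}-E(U_{i+1})\big)+o(1).
\end{equation}
When \eqref{eq:half1} and \eqref{eq:half2} are added, $\gamma_{i+1}$ cancels. Summing over $i$, and using $D(V_0,U_0)\to0$, we conclude that
\begin{equation}\label{eq:grid}
D^2(V_i,U_i)\ls\tau E(u)+o(1).
\end{equation}

It remains to treat intermediate times. Let $t\ls T$, $i=\lfloor t/\tau\rfloor$ and $k=\lfloor t/h\rfloor$. Then $0\ls(k-iN)h\ls\tau+o(1)$. By Lemma \ref{lem:steps}(1) and the Cauchy--Schwarz inequality,
$$D^2(u_l,u_{l+2j})\ls j\beta_0\ls2jhA,\qquad\forall\,l,j\gs0.$$
Together with \eqref{eq:bounds}, this gives $D(u_k,V_i)\ls\sqrt{\tau A}+o(1)$. Also $D^2(S_tu,U_i)\ls\tau A$, by \eqref{eq:evi} with $v=U_i$. Combining these with \eqref{eq:grid} yields
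$$\limsup_{h\to0^+}\ \sup_{0\ls t\ls T}D\big(u_{\lfloor t/h\rfloor},S_tu\big)\ls3\sqrt{\tau A}.$$
Letting $\tau\to0^+$ completes the proof.
\end{proof}

\begin{remark}
Passing to the limit in Lemma \ref{lem:B}(3), we get
$$d_Y(S_tu,S_tv)\ls p_t\big(d_Y(u,v)\big).$$
So the gradient flow is dominated by the linear semigroup without any geometric assumption on $X$.
\end{remark}

\section{The Korevaar--Schoen energy on $RCD$ spaces}\label{sec:rcd}

In this section $(X,d,\meas)$ is a compact $RCD(K,N)$ space with $N<\infty$, and $p_t(x,y)$ is its heat kernel. We write $\EK(u)=\int e_u\,\dm$ for the Korevaar--Schoen energy, normalized so that $e_u=|\nabla u|^2$ for real-valued $u$. We set $\EK=+\infty$ outside $W^{1,2}(X,Y)$. The following known facts will be used.
\begin{itemize}
\item[(a)] A map $u\in L$ belongs to $W^{1,2}(X,Y)$ if and only if there is $G\in L^2(X)$ such that $d_Y(u(x),u(y))\ls d(x,y)\big(G(x)+G(y)\big)$ for all $x,y$ outside a null set \cite{HKST15,GT21}.
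\item[(b)] $\EK$ is convex and lower semicontinuous on $L$. It does not increase under composition with a $1$-Lipschitz map of $Y$ \cite{GT21}.
\item[(c)] For bounded $u\in W^{1,2}(X,Y)$ and almost every $x$,
$$e_h[u](x):=\frac1{2h}\int_Xd_Y^2\big(u(x),u(y)\big)p_h(x,y)\,\dm(y)\to e_u(x)\quad\text{as }h\to0^+;$$
see \cite[Proposition 3.3]{MS22} and \cite[Proposition 2.1]{ZZ26}.
\item[(d)] The function $p_t(x,\cdot)$ is Lipschitz, and two-sided Gaussian bounds hold \cite{JLZ16}. Consequently, $d^j(x,y)p_h(x,y)\ls Ch^{j/2}p_{Ch}(x,y)$ for $j=2,3$ and $h\ls1$.
\end{itemize}

\begin{lemma}\label{lem:L1}
If $u\in W^{1,2}(X,Y)$ is bounded and $\alpha\in Lip(X)$, then
$$\lim_{h\to0^+}\frac1{2h}\iint\alpha(x)\alpha(y)\,d_Y^2\big(u(x),u(y)\big)p_h(x,y)\,\dm(y)\dm(x)=\int_X\alpha^2e_u\,\dm.$$
In particular, $E_h(u)\to\EK(u)$. Moreover, $E\ls\EK$ on $L$.
\end{lemma}

\begin{proof}
By (a) and (d), $e_h[u]\ls C\big(G^2+p_{Ch}(G^2)\big)$, and the right-hand side converges in $L^1(X)$. So the convergence in (c) holds in $L^1(X)$. By (a) and (d) again, replacing $\alpha(y)$ with $\alpha(x)$ changes the expression under the limit by $O(\sqrt h)$. This proves the first assertion.

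By Theorem \ref{thm:gamma}(1), we get $E\ls\EK$ on bounded maps. For a general map, compose it with the nearest point projections onto large balls, which are $1$-Lipschitz. Then use (b) and the lower semicontinuity of $E$.
\end{proof}

Fix a bounded map $f$ and $\lambda>0$, and let $u$ be the minimizer of $\EK+\lambda^{-1}D^2(\cdot,f)$. Projecting onto a ball that contains the image of $f$, we see that $u$ is bounded. We need the following variant of the inequality of Gromov and Schoen \cite{GS92}.

\begin{lemma}\label{lem:sub}
Let $Q\in Y$ and $g_Q:=d_Y^2(u,f)+d_Y^2(u,Q)-d_Y^2(f,Q)$. For every nonnegative $\phi\in Lip(X)$,
$$-\int_X\ip{\nabla\phi}{\nabla d_Y^2(u,Q)}\dm\gs\int_X\phi\,\big(2e_u+\lambda^{-1}g_Q\big)\dm.$$
\end{lemma}

\begin{proof}
Put $r:=d_Y(u,Q)$ and $\alpha:=1-\varepsilon\phi$, with $\varepsilon>0$ small. Let $u_\varepsilon(x)$ be the point at the fraction $\alpha(x)$ of the geodesic from $Q$ to $u(x)$. By (a), $u_\varepsilon\in W^{1,2}(X,Y)$. Comparison with the Euclidean triangle for $Q,u(x),u(y)$ gives
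\begin{equation*}
\begin{split}
d_Y^2\big(u_\varepsilon(x),u_\varepsilon(y)\big)\ls{}&\alpha(x)\alpha(y)\,d_Y^2\big(u(x),u(y)\big)\\
&+\big(\alpha(x)-\alpha(y)\big)\big(\alpha r^2(x)-\alpha r^2(y)\big).
\end{split}
\end{equation*}
Integrate against $p_h(x,y)/(2h)$ and let $h\to0^+$. The last term converges to the Dirichlet form of the pair $\alpha,\alpha r^2\in W^{1,2}(X)$. By Lemma \ref{lem:L1},
\begin{equation*}
\begin{split}
\EK(u_\varepsilon)&\ls\int_X\alpha^2e_u\,\dm+\int_X\ip{\nabla\alpha}{\nabla(\alpha r^2)}\dm\\
&=\EK(u)-\varepsilon\int_X\Big(2\phi e_u+\ip{\nabla\phi}{\nabla r^2}\Big)\dm+O(\varepsilon^2).
\end{split}
\end{equation*}
The $CAT(0)$ inequality also gives $d_Y^2(u_\varepsilon,f)\ls d_Y^2(u,f)-\varepsilon\phi g_Q+O(\varepsilon^2)$. Now use the minimality of $u$, divide by $\varepsilon$, and let $\varepsilon\to0^+$.
\end{proof}

\begin{theorem}\label{thm:rcd}
We have $E=\EK$ on $L$.
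\end{theorem}

\begin{proof}
Let $f$, $\lambda$ and $u$ be as above. Take $\phi=p_s(x,\cdot)$ in Lemma \ref{lem:sub}, and integrate over $s\in(\delta,h)$. For all $x\in X$ and $Q\in Y$, this gives the Duhamel inequality
$$p_h\big(d_Y^2(u,Q)\big)(x)-p_\delta\big(d_Y^2(u,Q)\big)(x)\gs\int_\delta^hp_s\big(2e_u+\lambda^{-1}g_Q\big)(x)\,{\rm d}s.$$
Given $v\in L$, take $Q=v(x)$, integrate in $x$, and let $\delta\to0^+$. After dropping the nonnegative term $B_s(u,v)$, we obtain
$$B_h(u,v)-D^2(u,v)\gs2h\EK(u)+\frac1\lambda\int_0^h\big(D^2(u,f)-B_s(f,v)\big){\rm d}s.$$
By Lemma \ref{lem:B}(4) with $u'=u$, the left-hand side is at most $hE_h(u)+hE_h(v)$.

Let $w\in L$ with $E(w)<\infty$, and take for $v$ a recovery family of $w$. Divide by $h$ and let $h\to0^+$. By Lemma \ref{lem:L1} and Lemma \ref{lem:B}(1),(2), we get
\begin{equation}\label{eq:env}
\EK(u)+\lambda^{-1}D^2(u,f)\ls E(w)+\lambda^{-1}D^2(w,f).
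\end{equation}

Finally, choose bounded maps $f_j\to w$ and $\lambda_j:=D(f_j,w)+1/j$. By \eqref{eq:env}, the corresponding minimizers $u^{(j)}$ converge to $w$, and $\limsup_j\EK(u^{(j)})\ls E(w)$. Hence $\EK(w)\ls E(w)$ by (b). The reverse inequality is in Lemma \ref{lem:L1}.
\end{proof}

\section{Martingales with prescribed terminal values}\label{sec:mart}

Let $(\F_t)$ be any filtration. By \eqref{eq:contr},
$$d_Y(\mathbb B_t\xi,\mathbb B_t\xi')\ls\mathbb E\big[d_Y(\xi,\xi')\,\big|\,\F_t\big].$$
So the products in Definition \ref{def:main}(3) are contractions of $L^1(\F_\infty,Y)$. If $\xi$ is $\F_T$-measurable for some finite $T$, the sequence of products applied to $\xi$ is eventually constant. Such $\xi$ are dense, and hence $M_t^h\xi$ exists for all $\xi$. Writing $[t]_h:=h\lfloor t/h\rfloor$, we have
\begin{equation}\label{eq:Mh}
d_Y(M_t^h\xi,M_t^h\xi')\ls\mathbb E\big[d_Y(\xi,\xi')\,\big|\,\F_{[t]_h}\big],\qquad M_s^hM_t^h=M_s^h\quad\text{for }s\ls t.
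\end{equation}

\begin{theorem}\label{thm:mart}
Item (4) of Theorem \ref{thm:main} holds for every reversible filtration.
\end{theorem}

\begin{proof}
Let $Z$ be the stationary process that generates $(\F_t)$. For $g\in L$ we have
\begin{equation}\label{eq:stoch}
\mathbb E\,d_Y^2\big(g(Z_s),g(Z_t)\big)=B_{|t-s|}(g,g)\to0\quad\text{as }s\to t.
\end{equation}
The same holds for real-valued $g$, in particular for indicator functions.

We first prove the convergence. By \eqref{eq:Mh} and density, it suffices to consider
$$\xi=F\big(\iota(Z_{t_0}),\dots,\iota(Z_{t_l})\big),\qquad t_0<\dots<t_l,$$
where $\iota$ is a measurable map from $X$ to a finite set, and $F$ takes values in $Y$. We may assume that $t$ is one of the $t_j$. Let $\xi^h$ be obtained from $\xi$ by replacing each $t_j$ with $[t_j]_h$. By \eqref{eq:stoch}, $\xi^h\to\xi$ in $L^1$. So it is enough to show that $M^h_{t_j}\xi^h$ converges.

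For each string of labels $a=(a_0,\dots,a_{j-1})$, we define a map $g_j^{a,h}\in L$ by backward recursion in $j$:
$$g_l^{a,h}(x):=F\big(a,\iota(x)\big),\qquad g_j^{a,h}(x):=\Big(P_h^{\,n_j}g_{j+1}^{(a,b),h}\Big)(x)\quad\text{if }\iota(x)=b.$$
Here $n_jh=[t_{j+1}]_h-[t_j]_h$. All these maps take values in a fixed ball of $Y$. The Markov property gives
$$M_{t_j}^h\xi^h=g_j^{a^h,h}\big(Z_{[t_j]_h}\big),\qquad a^h:=\big(\iota(Z_{[t_0]_h}),\dots,\iota(Z_{[t_{j-1}]_h})\big).$$

There are finitely many labels, $P_h$ is a contraction, and $n_jh\to t_{j+1}-t_j$. Therefore Theorem \ref{thm:conv} shows, by backward induction, that each $g_j^{a,h}$ converges in $L$ to some map $g_j^a$. By stationarity and \eqref{eq:stoch},
$$g_j^{a,h}\big(Z_{[t_j]_h}\big)\to g_j^a(Z_{t_j})\quad\text{in }L^1,\quad\text{for each fixed }a.$$
Moreover, $a^h=(\iota(Z_{t_0}),\dots,\iota(Z_{t_{j-1}}))$ with probability tending to one. Hence $M_{t_j}^h\xi^h$ converges in $L^1$.

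Thus $M_t\xi$ exists and is $\F_t$-measurable. By \eqref{eq:stoch}, we have $\F_t=\bigvee_{s<t}\F_s$ up to null sets when $t>0$. So we may pass to the limit in \eqref{eq:Mh}. This gives \eqref{eq:Mcontr}, and $M_sM_t=M_s$ for $s\ls t$. In other words, $(M_t\xi)$ is a martingale.

Since $M_t\xi=\xi$ whenever $\xi$ is $\F_s$-measurable for some $s<t$, density shows that $M_t\xi\to\xi$ as $t\to\infty$. If $(\xi_t)$ is any martingale tending to $\xi$, then $\xi_s=M_s\xi_t\to M_s\xi$ as $t\to\infty$. This proves the uniqueness.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Items (1), (2) and (3) are Theorems \ref{thm:gamma}, \ref{thm:conv} and \ref{thm:rcd}, respectively. For reversible filtrations, (4) is Theorem \ref{thm:mart}.

Suppose that $(\F_t)$ is generated by Brownian motions $W^i$ and a Poisson random measure $\mathcal N$. Choose a countable family of sets $A_j$ with $\nu(A_j)<\infty$ that is closed under finite intersections, covers the space of marks, and generates its $\sigma$-algebra. Consider the process
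$$\Lambda_t:=\Big(\big(W_t^i\bmod1\big)_i,\ \big(\mathcal N((0,t]\times A_j)\bmod2\big)_j\Big).$$
It takes values in the compact abelian group $\mathbb G:=\prod_i\mathbb R/\mathbb Z\times\prod_j\mathbb Z/2\mathbb Z$.

This process generates $(\F_t)$. Indeed, $W^i$ is recovered by continuous lifting, and $\mathcal N((0,t]\times A_j)$ is the number of jumps of its parity up to time $t$. Also, $\Lambda$ has stationary independent increments and is continuous in probability, and $-\Lambda_t$ has the same law as $\Lambda_t$. Hence its kernels form a symmetric Markov semigroup with respect to the Haar measure of $\mathbb G$.

Let $\Theta$ be Haar distributed and independent of $\F_\infty$. Then $\Theta+\Lambda_t$ generates the reversible filtration $\sigma(\Theta)\vee\F_t$. For an $\F_\infty$-measurable variable, the conditional laws given $\F_t$ and given $\sigma(\Theta)\vee\F_t$ agree. So the two filtrations have the same operators $M_t^h$ on $L^1(\F_\infty,Y)$, and (4) follows from Theorem \ref{thm:mart}.
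\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For a Wiener--Poisson filtration, $\F_0$ is trivial. We therefore regard $M_0^h\xi$ and $M_0\xi$ as points of $Y$.

(1) By the Markov property,
$$P_h^{\lfloor t/h\rfloor}u(x)=M_0^h\big(u(X^x_{[t]_h})\big).$$
Since $u(X^x_{[t]_h})\to u(X_t^x)$ in $L^1$, \eqref{eq:Mh} and Theorem \ref{thm:main}(4) show that this converges to $M_0\big(u(X^x_t)\big)$.

(2) Put $\xi^x:=\psi(X^x_{\tau_x})$, and define
$$u_h(x):=M_0^h\xi^x,\qquad u(x):=M_0\xi^x=\lim_{h\to0^+}u_h(x).$$
Extend $\psi$ to $\overline\Omega$ by a constant, and let $P_h$ refer to the stopped diffusion. By the Markov property,
$$M^h_{kh}\big(\psi(X^x_{nh\wedge\tau_x})\big)=\big(P_h^{n-k}\psi\big)(X^x_{kh\wedge\tau_x}),\qquad0\ls k\ls n.$$
As $n\to\infty$, we have $\psi(X^x_{nh\wedge\tau_x})\to\xi^x$ in $L^1$. The case $k=0$ shows that $u_h=\lim_nP_h^n\psi$ pointwise, so $u_h$ and $u$ are bounded Borel maps. The general case gives $M_{kh}^h\xi^x=u_h(X^x_{kh\wedge\tau_x})$. Taking $h=t/k$ and $k\to\infty$, we obtain
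$$M_t\xi^x=u(X^x_{t\wedge\tau_x}).$$
Thus $u$ is $\mathcal L$-harmonic, and clearly $u=\psi$ on $\partial\Omega$. If $v$ is another such extension, then $v(X^x_{t\wedge\tau_x})$ is a martingale tending to $\xi^x$. Hence $v(x)=M_0\xi^x=u(x)$.

For $x_0\in\partial\Omega$, we compare $\xi^x$ with the constant $\psi(x_0)$, as in \cite{LZZ26}. By \eqref{eq:Mcontr},
$$d_Y\big(u(x),\psi(x_0)\big)\ls\mathbb E\,d_Y\big(\psi(X^x_{\tau_x}),\psi(x_0)\big).$$
The right-hand side is the scalar solution with boundary data $d_Y(\psi,\psi(x_0))$. It tends to $0$ as $x\to x_0$ when $x_0$ is regular.

Suppose now that all boundary points are regular. By the compactness of $\partial\Omega$, the bounded function
$$\omega(\delta):=\sup\Big\{\mathbb E\,d_Y\big(\xi^y,\psi(z)\big):\ z\in\partial\Omega,\ y\in\overline\Omega,\ |y-z|\ls\delta\Big\}$$
tends to $0$ as $\delta\to0^+$. Drive $X^x$ and $X^y$ by the same Brownian motion, and put $\theta:=\tau_x\wedge\tau_y$. At time $\theta$, one of the two processes lies on $\partial\Omega$. By \eqref{eq:Mcontr} and the strong Markov property,
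$$d_Y\big(u(x),u(y)\big)\ls\mathbb E\,d_Y(\xi^x,\xi^y)\ls\mathbb E\,\omega\big(|X^x_\theta-X^y_\theta|\big).$$
Since the coefficients are Lipschitz and $\tau_x<\infty$, we have $\sup_{t\ls\tau_x}|X_t^x-X_t^y|\to0$ in probability as $y\to x$. Therefore $u$ is continuous on $\overline\Omega$.
\end{proof}

\end{document}
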